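\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmIntro}{Theorem}
\newtheorem{question}{Question}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defIntro}{Definition}
\newtheorem{remark}[prop]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}

\title{An elementary dimension count for determinantal surfaces in $\PP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Leal, Lozano Huerta and Vite for the dimension of a family of determinantal surfaces in $\PP^3$. We put a general matrix in a normal form, and compute the differential of the determinant at one cyclic matrix by a divisibility argument. The proof uses no Hilbert schemes, Picard groups or sheaf cohomology.
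\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Smooth quadrics and cubics in $\PP^3$ are determinants of matrices of linear forms. From degree $4$ on, a determinantal equation is a special property, and the smooth surfaces that have one lie in the Noether-Lefschetz locus. The first thing to ask about them is the following.

\begin{question}\label{question}
On how many parameters does a determinantal surface depend, once the degrees of the entries of its matrix are fixed?
\end{question}

\noindent
M. Leal, C. Lozano Huerta and M. Vite answered Question \ref{question} in \cite{LLV}. The purpose of this note is to prove their theorem using only linear algebra, unique factorization and elementary dimension theory. We work over $\mathbb{C}$, and write $R=\CC[x,y,z,w]$ and $r(m)=\dim R_m$. Thus $r(m)=\binom{m+3}{3}$ for $m\geq 0$, and $r(m)=0$ for $m<0$.

\begin{defIntro}
An \textit{admissible pair} $(a,b)$ of length $t\geq 2$ consists of integers
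$$a_1\leq\dots\leq a_t<b_1\leq\dots\leq b_t.$$
Its \textit{degree} is $d=\sum_{i=1}^t(b_i-a_i)$.
\end{defIntro}

\begin{defIntro}
Given such a pair, let $V$ be the vector space of $t\times t$ matrices $M$ with $M_{ij}\in R_{b_j-a_i}$. We denote by $det(a,b)\subset|\OO_{\PP^3}(d)|$ the closure of the set of surfaces $\{\det M=0\}$, where $M\in V$ and $\det M\neq 0$.
\end{defIntro}

\noindent
The integer that governs the answer is
\begin{equation}\label{eq:n}
n:=\sum_{1\leq i,j\leq t}\big(r(b_j-a_i)-r(a_j-a_i)-r(b_j-b_i)\big).
\end{equation}
Neither $n$ nor $det(a,b)$ changes when the same integer is added to all the $a_i$ and $b_j$, so the hypothesis $a_1>d$ below is only a normalization. As usual, $hom$ stands for $\dim\operatorname{Hom}$.

\begin{thmIntro}[{\cite[Theorem 1]{LLV}}]\label{thm:main}
Let $(a,b)$ be an admissible pair of degree $d$ with $a_1>d$. Put $a_0=d$ and
$$A=\bigoplus_{i=0}^t\OO_{\PP^3}(-a_i),\qquad B=\bigoplus_{j=1}^t\OO_{\PP^3}(-b_j).$$
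Let $d_C$ and $g_C$ be the degree and arithmetic genus of a curve $C$ with a resolution $0\to B\to A\to\mathcal{I}_C\to 0$. Then $det(a,b)$ is irreducible, and its dimension is
\begin{equation}\label{eq:main}
n+1=2+hom(B,A)-hom(A,A)-hom(B,B)-\binom{d-1}{3}-g_C+(d-4)d_C.
\end{equation}
\end{thmIntro}

\noindent
Here is the argument. Row and column operations move a general matrix into an affine subspace of $V$ of dimension $n+t$. Conjugation by diagonal matrices still acts on this subspace, and accounts for $t-1$ parameters. To see that no other parameter is lost, we differentiate the determinant at a matrix with only two nonzero entries in each row and column. Reducing modulo the entries of a row, and then of a column, shows that any further tangent vector to the fiber would have a nonzero entry divisible by a form of larger degree.

\medskip\noindent
Let us compare this with earlier work. The proof in \cite{LLV} counts the curves $C$ and subtracts the dimension of the linear system in which $C$ moves on a smooth surface. It rests on G. Ellingsrud's theorem on the Hilbert scheme of arithmetically Cohen-Macaulay curves \cite{Ell}, a smoothness theorem of C. Peskine and L. Szpiro \cite{PS}, a vanishing lemma and Riemann-Roch. Here $C$ enters only at the very end, through its Hilbert polynomial, to rewrite $n+1$. We do borrow our cyclic matrix from \cite[Proposition 1.1]{LLV}, where it serves to exhibit one smooth determinantal surface.

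\medskip\noindent
The closest work in method is that of Z. Reichstein and A. Vistoli \cite{RV}, who treat linear entries. We follow their plan of matching an upper bound, which in that case goes back to L. E. Dickson \cite{Dic}, with the rank of the differential at one explicit point. Their point is built from skew-commuting matrices, and the rank is found by means of characters of $(\mathbb{Z}/d)^2$ and $q$-trinomial coefficients. Our contribution is Lemma \ref{lem:key}, together with the normal form adapted to it, which replaces that computation and allows entries of any degree.

\medskip\noindent
The description of the differential by cofactors is classical; see \cite{CG} for its use in this setting. All the relations among the cofactors of a sufficiently general matrix are given by the Gulliksen-Neg\aa rd complex \cite{GN}, and Lemma \ref{lem:key} proves by hand the small part of this that we need. One can also study the fibers of the determinant through the cokernel of the matrix, which is a line bundle when the surface is smooth \cite{Bea}, and then appeal to the discreteness of the Picard group. For the analogous dimension counts for non-square matrices, see \cite{FF,KM}. None of the results just cited is used below.

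\section*{Organization of the paper}

\noindent
The normal form and the lemma on cofactors occupy Section \ref{sec:normal}. Section \ref{sec:proof} deduces Theorem \ref{thm:main} from them. Section \ref{sec:linear} specializes to linear entries, and notes that the count is valid in higher dimension and in any characteristic.

\section{A normal form for determinantal surfaces}\label{sec:normal}

\noindent
Fix an admissible pair $(a,b)$ of length $t$. Until the curve $C$ reappears, we do not use $a_0=d$, and all indices are read modulo $t$. Choose pairwise coprime forms
$$f_1,\dots,f_t\in\CC[x,y],\quad \deg f_i=b_i-a_i,\qquad\qquad g_1,\dots,g_t\in\CC[z,w],\quad\deg g_i=b_i-a_{i+1},$$
for instance products of non-proportional linear forms. Let $D=\operatorname{diag}(f_1,\dots,f_t)\in V$.

\medskip\noindent
For each $i,j$, including $i=j$, choose a set of monomials in $x,y$ that contains $1$ and gives a basis of $\CC[x,y]/(f_i,f_j)$. Let $Q_{ij}\subset R$ be its span over $\CC[z,w]$. Then $\CC[z,w]\subset Q_{ij}$, and
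\begin{equation}\label{eq:split}
R=(f_i,f_j)\oplus Q_{ij}\qquad\text{as graded $\CC[z,w]$-modules.}
\end{equation}
Define
$$W:=\{T\in V : T_{ij}\in Q_{ij}\text{ for all }i,j\}.$$

\begin{prop}\label{prop:normal}
The space $W$ has dimension $n+t$, and the rational map
$$\varphi:W\dashrightarrow det(a,b),\qquad T\mapsto\{\det(D+T)=0\}$$
has dense image. In particular, $det(a,b)$ is irreducible.
\end{prop}

\begin{proof}
The part of degree $b_j-a_i$ of the ideal $(f_i,f_j)$ is
\begin{equation}\label{eq:sum}
f_jR_{a_j-a_i}+f_iR_{b_j-b_i}.
\end{equation}
If $i\neq j$ this sum is direct, because a common element is a multiple of $f_if_j$, whose degree $(b_j-a_i)+(b_i-a_j)$ exceeds $b_j-a_i$. If $i=j$, both summands are the line $\CC f_i$. By \eqref{eq:split}, the entry $(i,j)$ therefore contributes to $\dim W$ the corresponding term of \eqref{eq:n}, plus $1$ when $i=j$. Hence $\dim W=n+t$.

Now consider the map $(U,T,U')\mapsto U(D+T)U'\in V$, where $T\in W$, and $U,U'$ range over all $t\times t$ matrices with $U_{ij}\in R_{a_j-a_i}$ and $U'_{ij}\in R_{b_j-b_i}$. Its differential at $(I,0,I)$ sends $(U,T,U')$ to the matrix with entries
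$$f_jU_{ij}+T_{ij}+f_iU'_{ij}.$$
This differential is surjective by \eqref{eq:split} and \eqref{eq:sum}, so the map is dominant. As $\det U$ and $\det U'$ have degree $0$, the determinant of a general element of $V$ is a constant multiple of some $\det(D+T)$.
\end{proof}

\subsection{The cofactors of a cyclic matrix}
Let $E_i\in W$ be the matrix whose only nonzero entry is $g_i$, in position $(i+1,i)$. We will differentiate the determinant at
$$S:=D-\sum_{i=1}^tE_i=\begin{pmatrix}
f_1&&&-g_t\\
-g_1&f_2&&\\
&\ddots&\ddots&\\
&&-g_{t-1}&f_t
\end{pmatrix}.$$
We have $\det S=f-g$, where $f=f_1\cdots f_t$ and $g=g_1\cdots g_t$. Every position in the matrix can be written as $(i,j)$ with $i\leq j<i+t$, and then its cofactor is
\begin{equation}\label{eq:cofactor}
c_{ij}=(g_i\cdots g_{j-1})\,(f_{j+1}\cdots f_{i+t-1}),
\end{equation}
where empty products equal $1$. Indeed, these expressions satisfy $f_kc_{ik}-g_{k-1}c_{i,k-1}=0$ for $i<k<i+t$, and $f_ic_{ii}-g_{i-1}c_{i,i+t-1}=f-g$. That is, $S\cdot(c_{ij})^{\top}=(\det S)I$, which characterizes the cofactors. The differential of the determinant at $S$ is
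$$\delta(T)=\sum_{1\leq i,j\leq t}c_{ij}T_{ij}.$$
For example, $\delta(E_i)=g$ for every $i$.

\begin{lem}\label{lem:key}
If $T\in W$ and $\delta(T)\in\CC f+\CC g$, then $T$ is a $\CC$-linear combination of $E_1,\dots,E_t$.
\end{lem}

\begin{proof}
We use induction on the number of nonzero entries of $T$. Among the nonzero entries $T_{ij}$, written with $i\leq j<i+t$, choose one for which $j-i$ is largest. Write
$$c_{ij}=uv,\qquad u=f_{j+1}\cdots f_{i+t-1},\qquad v=g_i\cdots g_{j-1}.$$
Note that $u$ is coprime to $f_i$ and $f_j$, and that $v$ is coprime to $g_{i-1}$ and $g_j$. We claim that both $g_{i-1}$ and $g_j$ divide $T_{ij}$.

The entries of row $i$ of $S$ generate the ideal $(f_i,g_{i-1})$. This ideal contains $f$, $g$, and the cofactor of every position outside row $i$. By maximality, the other nonzero entries of $T$ in row $i$ are in positions $(i,k)$ with $i\leq k<j$, and by \eqref{eq:cofactor} their cofactors are multiples of $uf_j$. So the hypothesis on $\delta(T)$ gives
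$$u\,(vT_{ij}+f_jh)\in(f_i,g_{i-1})\quad\text{for some }h\in R.$$
Multiplication by $u$ is injective on $\CC[x,y]/(f_i)$, and hence on
$$R/(f_i,g_{i-1})=\CC[x,y]/(f_i)\otimes_\CC\CC[z,w]/(g_{i-1}).$$
We may thus cancel $u$, and get $vT_{ij}\in(f_i,f_j,g_{i-1})$. The projection $R\to Q_{ij}$ given by \eqref{eq:split} is $\CC[z,w]$-linear and fixes $vT_{ij}$. Applying it, we see that $g_{i-1}$ divides $vT_{ij}$, and so it divides $T_{ij}$.

Likewise, the entries of column $j$ of $S$ generate $(f_j,g_j)$. The other nonzero entries of $T$ in this column are in positions $(k,j)$ with $i<k\leq j$, and their cofactors are multiples of $uf_{i+t}=uf_i$. Hence $u(vT_{ij}+f_ih')\in(f_j,g_j)$ for some $h'\in R$. Cancelling $u$ and projecting as before, we find that $g_j$ divides $T_{ij}$. This proves the claim.

If $j\neq i+t-1$, then $g_{i-1}$ and $g_j$ are coprime, so their product divides $T_{ij}$. This is impossible, since
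$$\deg(g_{i-1}g_j)=(b_j-a_i)+(b_{i-1}-a_{j+1})>b_j-a_i=\deg T_{ij}.$$
Therefore $j=i+t-1$. Then $T_{ij}$ has the same degree as $g_{i-1}$, so $T_{ij}=\lambda g_{i-1}$ with $\lambda\in\CC$. The matrix $T-\lambda E_{i-1}$ satisfies the hypotheses of the lemma and has fewer nonzero entries.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\noindent
By Proposition \ref{prop:normal}, $det(a,b)$ is irreducible and is dominated by the space $W$, of dimension $n+t$. We bound its dimension from both sides, and then check the identity \eqref{eq:main}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textit{Upper bound.} Conjugation by $\operatorname{diag}(\mu_1,\dots,\mu_t)$, with $\mu_i\in\CC^*$, fixes $D$ and multiplies $T_{ij}$ by $\mu_i/\mu_j$. So it preserves $W$ and each fiber of $\varphi$. Since $E_i\in W$, a general $T\in W$ has nonzero entries $T_{21},\dots,T_{t,t-1}$, and conjugation rescales these independently. The general fiber of $\varphi$ thus has dimension at least $t-1$, and $\dim det(a,b)\leq n+1$.

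\medskip\noindent
\textit{Lower bound.} The kernel of the differential of $\varphi$ at the point $S-D\in W$ consists of the $T\in W$ with $\delta(T)\in\CC\cdot(f-g)$. By Lemma \ref{lem:key}, such a $T$ equals $\sum\lambda_iE_i$ for some $\lambda_i\in\CC$. Then $\delta(T)=(\sum\lambda_i)g$, which forces $\sum\lambda_i=0$. So the kernel has dimension at most $t-1$, and the differential has rank at least $n+1$. The rank of the differential at a point of a smooth variety never exceeds the dimension of the image. Hence $\dim det(a,b)=n+1$.

\medskip\noindent
\textit{The identity \eqref{eq:main}.} Indices are no longer cyclic, and $a_0=d$. As $a_1>d$, there are no nonzero maps from $\OO_{\PP^3}(-d)$ to the other summands of $A$. Separating the terms that involve $a_0$, we get
$$hom(B,A)-hom(A,A)-hom(B,B)=n+e,\qquad\text{where}\quad e:=\sum_{j=1}^tr(b_j-d)-\sum_{i=0}^tr(a_i-d).$$
The polynomial $p(m)=(m+1)(m+2)(m+3)/6$ agrees with $r(m)$ for $m\geq0$, and satisfies $p(-4-m)=-p(m)$. Computing the Hilbert polynomial of $\mathcal{I}_C$ in two ways gives
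$$\sum_{i=0}^tp(m-a_i)-\sum_{j=1}^tp(m-b_j)=p(m)-(d_Cm+1-g_C).$$
At $m=d-4$ this reads
$$e=\binom{d-1}{3}-(d-4)d_C-1+g_C.$$
The right-hand side of \eqref{eq:main} is therefore $2+(n+e)-(e+1)=n+1$.
\end{proof}

\section{Linear determinantal surfaces and hypersurfaces}\label{sec:linear}

\noindent
In the form $n+1$, the dimension can be read off the degrees of the entries, with no need to compute $d_C$ and $g_C$. For instance, we recover the following case of \cite[Theorem 1.3]{RV}.

\begin{cor}[of Theorem \ref{thm:main}]
For $d\geq2$, the determinants of $d\times d$ matrices of linear forms define a family of surfaces of dimension $2d^2+1$.
\end{cor}

\begin{proof}
Each of the $d^2$ terms of \eqref{eq:n} equals $4-1-1=2$.
\end{proof}

\begin{remark}
The proof of the equality $\dim det(a,b)=n+1$ uses neither the smoothness of any surface nor the characteristic of the field. It is also unchanged if $z,w$ are replaced by a longer list of variables. So the equality holds for determinantal hypersurfaces in $\PP^s$, for all $s\geq3$ and over any algebraically closed field, with $r(m)$ now the dimension of the space of forms of degree $m$ in $s+1$ variables. For linear entries this gives $(s-1)d^2+1$, which is proved in \cite{RV} when the characteristic is $0$ or greater than $d$.
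\end{remark}

\end{document}
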